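\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbf H}
\newcommand{\T}{\mathrm T}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\GL}{GL}

\title[Zeros of Hermite--Pad\'e polynomials]{Equidistribution of zeros of Hermite--Pad\'e polynomials over non-Archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be a complete algebraically closed non-Archimedean field of characteristic zero, of any residue characteristic. We show that the zeros of the Hermite--Pad\'e polynomials of any independent system of algebraic functions over $\K$ have a limit distribution on the Berkovich line. The limit is given by a harmonic family of filtrations on a finite graph. This establishes the non-Archimedean form of Stahl's theorem and of the $n$-th root part of Nuttall's conjecture.

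As an application, the P\'olya--Bertrandias bound for Hankel determinants is attained by every algebraic irrational function.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Stahl~\cite{Stahl}, the diagonal Pad\'e approximants of a complex algebraic function converge in capacity outside a cut of minimal capacity, and their poles are equidistributed for the equilibrium measure of that cut. Nuttall~\cite{Nuttall} conjectured that the Hermite--Pad\'e polynomials of $m$ functions have similar asymptotics, governed by a Riemann surface with $m+1$ sheets. In this paper we solve the corresponding problem over non-Archimedean fields, at the level of $n$-th roots and for every $m$.

Let $\K$ be an algebraically closed field of characteristic zero, complete for a non-trivial non-Archimedean absolute value. The residue characteristic is arbitrary, so $\K=\mathbb C_p$ is allowed. Let $f_1,\dots,f_m\in\K[[1/z]]$ be algebraic over $\K(z)$, with $1,f_1,\dots,f_m$ linearly independent over $\K(z)$. For each large $n$, write $n=n_1+\dots+n_m$ in such a way that $n_i/n\to\theta_i>0$. A non-zero vector $Q_n=(Q_{n,0},\dots,Q_{n,m})\in\K[z]^{m+1}$ is a vector of Hermite--Pad\'e polynomials of type I, respectively of type II, if for $1\le i\le m$
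\begin{align}
&\deg Q_{n,i}<n_i, && Q_{n,0}+Q_{n,1}f_1+\dots+Q_{n,m}f_m=O(z^{-n}),\tag{I}\\
&\deg Q_{n,0}\le n, && Q_{n,0}f_i-Q_{n,i}=O(z^{-n_i-1}).\tag{II}
\end{align}
Such vectors exist by linear algebra, but need not be unique. We fix one of the two types, choose any solution $Q_n$ for each $n$, and scale it so that its largest coefficient has absolute value one. For a non-zero polynomial $Q$, let $\delta_Q$ be the counting measure of its zeros on the Berkovich line $\PP^{1,\an}$.

\begin{thm}\label{thm:zeros}
For each $0\le i\le m$, the polynomial $Q_{n,i}$ is non-zero for large $n$, and the measures $\frac1n\delta_{Q_{n,i}}$ converge weakly on $\PP^{1,\an}$. The limit $\mu_i$ is supported on finitely many non-classical points. It depends only on the functions $f_j$, the numbers $\theta_j$ and the type.
\end{thm}

We deduce this from a more precise statement on a skeleton. Let $F=\K(Y)$ be a finite Galois extension of $\K(z)$ containing the $f_i$, with group $G$, and let $\pi:Y\to\PP^1$ be the corresponding map of smooth proper curves. Let $\Gamma\subset Y^{\an}$ be a $G$-stable skeleton with one ray for each point above $\infty$, and let $\tau$ be the retraction to $\Gamma$. Denote by $W$ the $F$-vector space of linear forms in $X_0,\dots,X_m$. Conditions (I) or (II) define a filtration $w_p$ of $W$ at each $p\in\pi^{-1}(\infty)$, see Section~\ref{sec:filt}. A family $(a_y)_{y\in\Gamma}$ of real-valued filtrations of $W$ is called harmonic if it varies linearly along the edges and if, at each point, the filtrations by outgoing slopes form a semistable system. The precise definition is in Section~\ref{sec:harm}.

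\begin{thm}\label{thm:main}
Up to an additive constant, there is a unique $G$-equivariant harmonic family $a$ with slopes $w_p$ at infinity. For a suitable choice of the constant,
\[
\lim_{n\to\infty}\frac1n\log|\xi(Q_n)|_y=a_{\tau(y)}(\xi)
\]
for every non-zero $\xi\in W$ and every point $y\in Y^{\an}$ of type $2$ or $3$.
\end{thm}

The family $a$ minimizes an explicit quadratic energy. Its $m+1$ jumps take the place of the values of Nuttall's harmonic function on the $m+1$ sheets.

For $m=1$ the answer can be written down. Let $f\in\K[[1/z]]$ be algebraic and irrational, and let $[n/n]=Q_{n,1}/Q_{n,0}$ be its Pad\'e approximant, defined by (II). In contrast with the complex case, there is a largest connected open set $D\ni\infty$ of $\PP^{1,\an}$ to which $f$ extends as a meromorphic function, and $\partial D$ is finite and non-empty (Lemma~\ref{lem:domain}). Let $g$ be the Green function of $D$ with pole at $\infty$, extended by zero. Its Laplacian on $\mathbb A^{1,\an}$ is the equilibrium measure $\mu_D$ on $\partial D$. Near $\infty$ we have $g=\log|z|-\log\capa(f)$, which defines the capacity $\capa(f)$.

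\begin{thm}\label{thm:stahl}
The measures $\frac1n\delta_{Q_{n,0}}$ and $\frac1n\delta_{Q_{n,1}}$ converge weakly to $\mu_D$. At every point $x\in D$ of type $2$ or $3$,
\[
\lim_{n\to\infty}\bigl|f-[n/n]\bigr|_x^{1/n}=e^{-2g(x)}.
\]
\end{thm}

The non-Archimedean form of P\'olya's inequality, due to Bertrandias~\cite{Bert}, bounds Hankel determinants by a capacity. For algebraic functions it is always sharp.

\begin{cor}\label{cor:hankel}
Let $f=\sum_{j\ge0}c_jz^{-j-1}$ be algebraic and irrational, and put $H_n=\det(c_{i+j})_{0\le i,j<n}$. Then
\[
\limsup_{n\to\infty}|H_n|^{1/n^2}=\capa(f).
\]
The upper limit is attained along a sequence of indices whose consecutive ratios tend to one.
\end{cor}

\begin{remark}
For $f=(1-1/z)^{1/p}$ over $\mathbb C_p$, the domain $D$ is $|z|>|p|^{-p/(p-1)}$. For $f=(1-\alpha/z)^{1/2}(1-\beta/(z-1))^{1/2}$, with $0<|\alpha|,|\beta|<1$ and $|2|=1$, it is the complement of the discs $|z|\le|\alpha|$ and $|z-1|\le|\beta|$. Their boundary points have masses $\log|\beta|/\log|\alpha\beta|$ and $\log|\alpha|/\log|\alpha\beta|$.

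The assumption on the characteristic of $\K$ cannot be removed. In characteristic $p\ge3$, Mahler's series $f=\sum_{j\ge0}z^{-p^j}$ is algebraic~\cite{Mahler}. For $n=p^k$ its Pad\'e denominator is $z^n$, and the error is $|z|^{-pn}$ on $|z|>1$. Both conclusions of Theorem~\ref{thm:stahl} fail.
\end{remark}

The proof uses two tools. The first is a lower bound for Wronskians on Berkovich curves (Section~\ref{sec:wr}). In residue characteristic zero the Wronskian commutes with reduction, and Amini~\cite[Section 3]{Amini} used this to compute its slopes along a skeleton. In residue characteristic $p$ it does not, and the reduction of $f$ may be a series such as Mahler's. We show that the loss is at most a power of the degree. Losses of the same kind appear in the bounds of Dwork and Robba~\cite{DR}.

The second tool is a subspace theorem at a single point of $\Gamma$ (Section~\ref{sec:local}). It is obtained by applying the first to large spaces of monomials, a device due to Osgood~\cite{Osgood} and Steinmetz~\cite{Steinmetz}. Semistability, in the sense of Faltings and W\"ustholz~\cite{FW}, provides the opposite inequality. A maximum principle then proves Theorem~\ref{thm:main}. Our harmonic families are harmonic maps from a graph to a building, in the sense of Gromov and Schoen~\cite{GS}. Such maps were used to describe exponential asymptotics of differential equations in~\cite{KNPS}. The idea that harmonicity over a valued field means semistability of the reduction has been put forward by Haiden, Katzarkov, Kontsevich and Pandit.

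Over $\mathbb C$, Stahl's theorem was refined to strong asymptotics in~\cite{AY}. Published results for $m\ge2$ include Angelesco and Nikishin systems~\cite{GR,NS}, and the case where $1,f_1,\dots,f_m$ is a basis of a function field over $\mathbb C(z)$~\cite{Nuttall,KPSC}. We use none of these, and we prove nothing about the complex problem. On the arithmetic side, Bombieri and Cohen~\cite{BC} studied global heights of Pad\'e approximations to algebraic functions, and Merkert~\cite{Merkert} studied Gauss norms of the convergents of square roots of polynomials. We know of no earlier general theorem on non-Archimedean zero distribution, even for $m=1$.

We end the introduction with notation and standard facts.

\subsection{Filtrations}\label{sec:filt}
A filtration on a finite dimensional vector space $V$ is a function $a:V\to\R\cup\{-\infty\}$, equal to $-\infty$ only at $0$, whose sublevel sets $V^a_{\le s}$ are subspaces. We put $\gr_a^s=V^a_{\le s}/V^a_{<s}$ and $\gr_a=\bigoplus_s\gr^s_a$. A basis $(e_i)$ is adapted to $a$ if $a(\sum\lambda_ie_i)=\max_{\lambda_i\ne0}a(e_i)$. Any two filtrations have a common adapted basis.

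The degree of $V$ is $\deg_aV=\sum a(e_i)$. Subspaces and quotients inherit filtrations, and the degree is additive in exact sequences. The degree of $V/U$ is the minimum of $\sum a(v_j)$ over the families $(v_j)$ which map to a basis of $V/U$. In terms of the Pl\"ucker coordinates $p_I(U)$ in an adapted basis,
\begin{equation}\label{eq:plucker}
\deg_aU=\max\Bigl\{\,\sum_{i\in I}a(e_i)\ :\ p_I(U)\ne0\Bigr\}.
\end{equation}

Consider the following basis $\xi_0,\dots,\xi_m$ of $W$, with weights $w_0,\dots,w_m$. Here $1\le i\le m$.
\begin{align*}
\text{Type I:}&&\xi_0&=X_0+\textstyle\sum_j f_jX_j, & w_0&=-1, & \xi_i&=X_i, & w_i&=\theta_i.\\
\text{Type II:}&&\xi_0&=X_0, & w_0&=1, & \xi_i&=f_iX_0-X_i, & w_i&=-\theta_i.
\end{align*}
In both cases
\begin{equation}\label{eq:subsum}
\sum_{i=0}^m w_i=0,\quad\text{and no non-empty proper subsum vanishes.}
\end{equation}
Choose $p_0\in\pi^{-1}(\infty)$ at which the $f_i$ have the given expansions, and let $e_\infty$ be its ramification index. Let $w_{p_0}$ be the filtration with adapted basis $(\xi_i)$ and values $e_\infty w_i$. The stabilizer of $p_0$ fixes the $f_i$, so the rule $w_{\sigma p_0}(\sigma\xi)=w_{p_0}(\xi)$ defines $w_p$ for every $p$ above $\infty$. Since $Q_n$ is fixed by $G$, conditions (I) and (II) imply that for each fixed $\xi\neq0$
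\begin{equation}\label{eq:ord}
-\ord_p\xi(Q_n)\le n\,w_p(\xi)+o(n).
\end{equation}

\subsection{Berkovich curves}\label{sec:berk}
We refer to~\cite{BPR,BR,ABBR} for this material. Let $\HH(Y)$ be the set of points of type $2$ or $3$ of $Y^{\an}$, with its canonical metric. The group $G$ acts by isometries, with $|\sigma h|_{\sigma y}=|h|_y$, and $Y^{\an}/G=\PP^{1,\an}$.

Our skeleton $\Gamma$ is that of a $G$-stable semistable vertex set of the marked curve $(Y,\pi^{-1}(\infty))$. It is a finite connected metric graph together with a ray from a vertex $y_p$ towards each $p\in\pi^{-1}(\infty)$. We assume that some vertex $y_0$ lies above the Gauss point. After subdividing, we may assume that no edge joins two vertices of the same orbit. Every point of $\HH(Y)$ lies on such a skeleton containing $\Gamma$.

Let $\T_y$ be the set of tangent directions to $\Gamma$ at $y$, and $y+t\nu$ the point at small distance $t$ in the direction $\nu$. For a piecewise affine function $\varphi$, the measure $\Delta\varphi$ gives each point the sum of the outgoing slopes of $\varphi$.

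The slope formula states that for $h\in F^\times$ the function $\log|h|$ is piecewise affine on $\Gamma$, that its slope far out on the ray towards $p$ is $-\ord_ph$, and that
\begin{equation}\label{eq:slope}
\Delta\log|h|=\sum_{x\in Y(\K),\ \pi(x)\ne\infty}\ord_x(h)\,\delta_{\tau(x)}.
\end{equation}
All slopes of $\log|h|$ on $\HH(Y)$ are at most $\deg h$ in absolute value, where $\deg h$ is the number of poles of $h$. Constants have degree zero.

Finally, for each $y\in\HH(Y)$ there are $u\in F$ and an open annulus in $Y^{\an}$, mapped isomorphically by $u$ onto $r_1<|u|<r_0$, whose skeleton tends to $y$ as $|u|\to r_0$.

\subsection{Determinant norms}\label{sec:det}
An ultrametric norm on a $k$-dimensional $\K$-vector space $H$ induces a norm on $\det H$, given by
\[
\|h_1\wedge\dots\wedge h_k\|=\prod_{i=1}^k\dist(h_i,\K h_1+\dots+\K h_{i-1}).
\]
This construction is monotone in the norm. It is multiplicative in exact sequences, for the restricted and quotient norms~\cite[Section 2]{BE}. For $H\subset F$ with the norm $|\cdot|_y$, we denote the result by $\|\cdot\|_y$.

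\section{Harmonic families of filtrations}\label{sec:harm}

In this section we construct the family $a$ of Theorem~\ref{thm:main}.

\subsection{Semistability}
Given finitely many filtrations $s_\nu$ of $V$, put $d(U)=\sum_\nu\deg_{s_\nu}U$. We call the system \emph{semistable} if $d(V)=0$ and $d(U)\ge0$ for all subspaces $U$. The following lemma is well known, see~\cite{FW}.

\begin{lemma}\label{lem:HN}
Among the subspaces which minimize $d$, there is a largest one. In characteristic zero, semistability is preserved by any extension of the ground field.
\end{lemma}

\begin{proof}
For large $M$ we have $\deg_sU=M\dim U-\int_{-\infty}^M\dim(U\cap V^s_{\le t})\,dt$. Hence
\[
d(U+U')+d(U\cap U')\le d(U)+d(U'),
\]
and a sum of minimizers is a minimizer. Each level set of $d$ is a constructible subset of a union of Grassmannians. So any value taken by $d$ over an extension is taken over the algebraic closure. There the largest minimizer is Galois stable, and so it descends to the ground field.
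\end{proof}

\subsection{Harmonic families}
A family $(a_y)_{y\in\Gamma}$ of filtrations of $W$ is \emph{linear} if each closed edge or ray admits a basis $(e_i)$, adapted to all of its $a_y$, for which the functions $a_y(e_i)$ are affine. It has \emph{slopes $w_p$ at infinity} if, on the ray towards $p$, this basis can be chosen adapted to $w_p$, with $a_y(e_i)$ of slope $w_p(e_i)$. It is \emph{equivariant} if $a_{\sigma y}(\sigma\xi)=a_y(\xi)$ for all $\sigma\in G$.

Each $\nu\in\T_y$ defines a filtration $s_\nu$ of $\gr_{a_y}$. The classes of the $e_i$ form an adapted basis, and their values are the slopes of $a(e_i)$ along $\nu$. The value of $s_\nu$ on the class of any $\xi\ne 0$ is the slope of $a(\xi)$ along $\nu$, so $s_\nu$ does not depend on the basis.

A linear family is \emph{harmonic} if $(s_\nu)_{\nu\in\T_y}$ is semistable for every $y$. By~\eqref{eq:plucker} this is automatic in the interior of an edge or ray. If $a$ is harmonic, then $a\circ\tau$ is harmonic on any larger skeleton.

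\subsection{Existence}
The independence of the $f_i$ enters through the next lemma.

\begin{lemma}\label{lem:stable}
If $0\ne Z\subsetneq W$ is a $G$-stable subspace, then $\deg_{w_p}Z>0$ for all $p$.
\end{lemma}

\begin{proof}
We may take $p=p_0$. By Galois descent $Z$ is defined over $\K(z)$. In type I, the forms in $Z$ have a common non-trivial zero in $\K(z)^{m+1}$, so $\xi_0\notin Z$ and $w_p$ is positive on $Z\setminus\{0\}$. In type II, some form in $Z$ does not vanish at $(1,f_1,\dots,f_m)$, so $Z$ is not contained in the span of $\xi_1,\dots,\xi_m$. Its degree is then $e_\infty(1-\sum_{i\in I}\theta_i)$ for a set $I$ with $\dim Z-1<m$ elements.
\end{proof}

For two filtrations $a,b$ of $W$ with common adapted basis $(e_i)$, put
\[
\langle a,b\rangle=\sum_ia(e_i)b(e_i)=\sum_s s\,\deg_b\gr_a^s,\qquad \|a-b\|^2=\langle a,a\rangle-2\langle a,b\rangle+\langle b,b\rangle .
\]
The energy of a family of filtrations indexed by the vertices of $\Gamma$ is
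\[
\mathcal E(a)=\sum_{\text{edges }xy}\frac{\|a_x-a_y\|^2}{2\ell_{xy}}-\sum_{p\in\pi^{-1}(\infty)}\langle a_{y_p},w_p\rangle,
\]
where $\ell_{xy}$ is the length of the edge.

\begin{prop}\label{prop:exist}
The energy has a minimum on equivariant families. Any minimizer extends to an equivariant harmonic family with slopes $w_p$ at infinity.
\end{prop}

\begin{proof}
Adding a constant to all $a_y$ does not change $\mathcal E$, so we impose $\deg_{a_{y_0}}W=0$. Fix an equivariant system of partial flags at the vertices. The equivariant families whose sublevel sets belong to these flags are parametrized by their jumps, which range over a closed polyhedral cone. On this cone $\mathcal E=\mathcal E_2+\mathcal E_1$, with $\mathcal E_2\ge0$ quadratic and $\mathcal E_1$ linear. The cone and the two functions depend only on the dimensions of the members of the flags, including those of the $w_p$, and of their pairwise intersections. So there are finitely many cases, and it suffices to find a minimum in each.

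If $\mathcal E_2$ vanishes at a non-zero point of the cone, then all $a_y$ are equal to one $G$-invariant filtration $a$ with at least two jumps. Since $\deg_{w_p}W=0$, Lemma~\ref{lem:stable} gives
\[
\mathcal E_1(a)=\sum_p\int_\R\deg_{w_p}W^a_{\le s}\,ds>0 .
\]
By compactness, $\max(\mathcal E_1,\mathcal E_2)$ has a positive lower bound on the unit sphere of the cone. Hence $\mathcal E$ tends to $+\infty$ at infinity, and it has a minimum.

Let $a$ be a minimizer. For $\alpha,\beta\ge0$, the filtration $\alpha b+\beta b'$, formed in a common adapted basis of $b$ and $b'$, is independent of the basis: its sublevel sets are sums of spaces $W^b_{\le s}\cap W^{b'}_{\le s'}$. Extend $a$ by convex combinations on the edges and by $a_{y_p}+tw_p$ on the rays. This is an equivariant linear family with the required slopes at infinity.

Fix a vertex $y$, and let $U\subset\gr_{a_y}$ be the largest minimizer of $d=\sum_{\nu\in\T_y}\deg_{s_\nu}$. By uniqueness, $U$ is stable under the stabilizer $G_y$ and under rescaling of the graded pieces. In particular it is graded. For small $\varepsilon>0$, define $a_y^\varepsilon$ by lowering $a_y(\xi)$ by $\varepsilon$ whenever the class of $\xi$ lies in $U$. For every filtration $b$,
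\[
\langle a_y^\varepsilon,b\rangle=\langle a_y,b\rangle-\varepsilon\deg_bU,\qquad
\langle a_y^\varepsilon,a_y^\varepsilon\rangle=\langle a_y,a_y\rangle-2\varepsilon\deg_{a_y}U+O(\varepsilon^2),
\]
where degrees refer to the filtrations induced on $\gr_{a_y}$. Thus the term of $\mathcal E$ attached to the edge or ray in direction $\nu$ has derivative $\deg_{s_\nu}U$ at $\varepsilon=0$.

Transport this modification to the orbit of $y$, no two points of which are adjacent. The derivative of $\mathcal E$ is then $|Gy|\,d(U)$, so $d(U)\ge0$. Shifting $a_y$ by constants of either sign gives $d(\gr_{a_y})=0$ in the same way.
\end{proof}

\section{Size of Wronskians}\label{sec:wr}

Throughout this section $y\in\HH(Y)$ is fixed. Since $\K$ has characteristic zero, there is $\kappa\ge0$ such that every integer $s\ge1$ has absolute value at least $s^{-\kappa}$ in $\K$. Take $u$ as in Section~\ref{sec:berk}, and let $\partial=u\,d/du$.

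\begin{lemma}\label{lem:der}
For every non-constant $h\in F$,
\[
(\deg h)^{-\kappa}\,\dist_y(h,\K)\le|\partial h|_y\le\dist_y(h,\K).
\]
\end{lemma}

\begin{proof}
After increasing $r_1$, we can expand $h=\sum_{j\in\mathbb Z}c_ju^j$ on the annulus. After increasing it again, the rational function $h-c_0$ has no zero there. It then has a dominant term $c_su^s$, where $s\ne0$ and $-\deg h\le s\le\deg h$. At the point of radius $r$ of the skeleton of the annulus, we have
\[
|h-c_0|=|c_s|r^s\le|h-c|\quad(c\in\K),\qquad |s\,c_s|\,r^s\le|\partial h|\le|c_s|r^s .
\]
Let $r$ tend to $r_0$.
\end{proof}

\begin{prop}\label{prop:wr}
Let $h_1,\dots,h_k\in F$ be linearly independent over $\K$ and of degree at most $d$, where $d\ge2$. Their Wronskian with respect to $d/dz$ satisfies
\[
\Bigl|\,\log|\Wr(h_1,\dots,h_k)|_y-\log\|h_1\wedge\dots\wedge h_k\|_y\Bigr|\le C\log d,
\]
where $C$ depends only on $\pi$, $y$ and $k$.
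\end{prop}

\begin{proof}
Replacing $d/dz$ by $\partial$ multiplies the Wronskian by $(\partial z)^{k(k-1)/2}$, so we may work with $\partial$. We use induction on $k$, the case $k=1$ being clear. Let $H$ be the span of the $h_i$, and put $Ah=\partial(h/h_1)$. Then
\[
\Wr(h_1,\dots,h_k)=h_1^k\,\Wr(Ah_2,\dots,Ah_k).
\]
For $h\in H$, both $h/h_1$ and $Ah$ have degree $O(d)$. By Lemma~\ref{lem:der}, the map $A$ is injective on $H/\K h_1$, and $|h_1|_y|Ah|_y$ equals the quotient norm of $h$ up to a factor $d^{O(1)}$. By Section~\ref{sec:det},
\[
\log\bigl(|h_1|_y^k\,\|Ah_2\wedge\dots\wedge Ah_k\|_y\bigr)=\log\|h_1\wedge\dots\wedge h_k\|_y+O(\log d).
\]
Now apply the induction hypothesis to $Ah_2,\dots,Ah_k$.
\end{proof}

\section{Local subspace theorem}\label{sec:local}

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. In this section, limits and the symbol $o(n)$ are taken along $\omega$, and assertions involving $n$ are meant for $\omega$-almost all $n$.

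\subsection{Small functions}
Consider the sequences $\lambda=(\lambda_n)$ in $F$ such that $\deg\lambda_n=o(n)$ and
\[
|\lambda|:=\lim|\lambda_n|_y^{1/n}<\infty .
\]
Since slopes are bounded by the degree, $|\lambda|$ does not depend on $y\in\HH(Y)$. These sequences form a ring, on which $|\cdot|$ is a multiplicative ultrametric seminorm. The quotient by its kernel is a valued field $E$, with $|E^\times|=\R_{>0}$. It contains $F$ as a trivially valued subfield, and $G$ acts on it by isometries. Let $E^\circ$ be its valuation ring and $\widetilde E$ its residue field.

For $\xi\in W_E=W\otimes_FE$, represented by a sequence of forms $(\xi_n)$, put
\[
q_y(\xi)=\lim\frac1n\log|\xi_n(Q_n)|_y\in[-\infty,\infty).
\]
This is well defined by the normalization of $Q_n$. The function $q_y$ is ultrametric, and
\[
q_y(\lambda\xi)=\log|\lambda|+q_y(\xi),\qquad q_{\sigma y}(\sigma\xi)=q_y(\xi),\qquad \max_iq_{y_0}(X_i)=0 .
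\]
Let $C_0=1+\deg\pi$. We have $\deg\xi_n(Q_n)\le C_0n$, so the function $y\mapsto q_y(\xi)$ is either identically $-\infty$ or $C_0$-Lipschitz.

\subsection{The local inequality}
We say that $u_1,\dots,u_k\in W_E$ are \emph{orthonormal at $y$} if $q_y(\sum\lambda_ju_j)=\max_j\log|\lambda_j|$ for all $\lambda_j\in E$.

\begin{thm}\label{thm:local}
Let $y\in\Gamma$, and let $t>0$ be smaller than the distance from $y$ to any vertex other than $y$. Suppose that $u=(u_1,\dots,u_k)$ is orthonormal at $y$. For each $\nu\in\T_y$, let $b^\nu=c^\nu u$ with $c^\nu\in\GL_k(E^\circ)$. Then
\[
\sum_{\nu\in\T_y}\sum_{i=1}^kq_{y+t\nu}(b_i^\nu)\ge0 .
\]
\end{thm}

\begin{proof}
Write $y_\nu=y+t\nu$ and $\alpha_i^\nu=q_{y_\nu}(b_i^\nu)$. Choose sequences representing $u$ and the $c^\nu$. Omitting $n$ from the notation, put $g_j=u_j(Q_n)\in F$ and $g^\nu=c^\nu g\in F^k$.

Let $L_\ell\subset F$ be the $\K$-span of the products of at most $\ell$ entries of the matrices $c^\nu$. Its dimension is bounded by a polynomial in $\ell$ which does not depend on $n$. So it has a constant value $r_\ell\ge1$ for almost all $n$, and $\liminf_\ell r_{\ell+1}/r_\ell=1$. Fix $\ell$, and consider
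\[
H=\sum_jL_{\ell+1}\,g_j\quad\supset\quad H^\nu=\sum_iL_\ell\,g_i^\nu .
\]

The elements of $L_{\ell+1}$ have degree $o(n)$, uniformly. We claim that
\begin{equation}\label{eq:orth}
\Bigl|\sum_j\lambda_jg_j\Bigr|_y=e^{o(n)}\max_j|\lambda_j|_y\qquad\text{uniformly for }\lambda_j\in L_{\ell+1}.
\end{equation}
Indeed, a sequence of counterexamples can be scaled so that $\log\max_j|\lambda_j|_y$ is bounded. It then defines elements of $E$ which contradict the orthonormality of $u$. The same holds for $g^\nu$, because $b^\nu$ is also orthonormal at $y$. In particular the sums defining $H$ and $H^\nu$ are direct.

For a subspace $H'\subset H$, let $\rho_\nu(H')=\log(\|\eta\|_{y_\nu}/\|\eta\|_y)$, where $\eta$ is any generator of $\det H'$. For $\lambda_i\in L_\ell$ we have
\[
\Bigl|\sum_i\lambda_ig_i^\nu\Bigr|_{y_\nu}\le e^{o(n)}\max_i\,e^{n\alpha_i^\nu}|\lambda_i|_y .
\]
Comparing with~\eqref{eq:orth} for $g^\nu$, we get $\rho_\nu(H^\nu)\le nr_\ell\sum_i\alpha_i^\nu+o(n)$. The elements of $H$ have degree at most $C_0n$, so $|\cdot|_{y_\nu}\le e^{C_0nt}|\cdot|_y$ on $H$. The same inequality holds for the quotient norms on $H/H^\nu$. Therefore
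\begin{equation}\label{eq:upper}
\rho_\nu(H)\le nr_\ell\sum_i\alpha_i^\nu+C_0ntk\,(r_{\ell+1}-r_\ell)+o(n).
\end{equation}

Let $\Phi\ne0$ be the Wronskian of a basis of $H$. Outside $\pi^{-1}(\infty)$ the elements of this basis have $o(n)$ poles, and hence so does $\Phi$. By the slope formula~\eqref{eq:slope},
\[
\sum_\nu\bigl(\log|\Phi|_{y_\nu}-\log|\Phi|_y\bigr)=\int_\Gamma\max\bigl(0,t-\dist(y,\cdot)\bigr)\,\Delta\log|\Phi|\ge-o(n).
\]
By Proposition~\ref{prop:wr}, the left hand side is $\sum_\nu\rho_\nu(H)+O(\log n)$. Combine this with~\eqref{eq:upper}, divide by $nr_\ell$, and pass to the limit in $n$. We obtain
\[
\sum_{\nu,i}\alpha_i^\nu\ge-C_0tk\,|\T_y|\,\Bigl(\frac{r_{\ell+1}}{r_\ell}-1\Bigr).
\]
This holds for every $\ell$, which proves the theorem.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:zeros}}\label{sec:proof}

Let $a$ be any equivariant harmonic family with slopes $w_p$ at infinity. Extend $a_y$ to $W_E$ by
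\[
a_y\Bigl(\sum_i\lambda_ie_i\Bigr)=\max_i\bigl(\log|\lambda_i|+a_y(e_i)\bigr),
\]
where $(e_i)$ is adapted to $a_y$. The result does not depend on the basis. It is equivariant, and Lipschitz in $y$ uniformly in the vector.

\begin{thm}\label{thm:compare}
There is a constant $c$ such that $q_y=a_y+c$ on $W_E$ for all $y\in\Gamma$.
\end{thm}

\begin{proof}
On an edge or ray with adapted basis $(e_i)$ in $W$, we have
\[
\sup_{\xi\ne0}\bigl(q_y(\xi)-a_y(\xi)\bigr)=\max_i\bigl(q_y(e_i)-a_y(e_i)\bigr).
\]
This is a finite continuous function of $y$. The functions $e_i(Q_n)$ have a bounded number of poles outside $\pi^{-1}(\infty)$. By~\eqref{eq:ord} and~\eqref{eq:slope}, all slopes of $\log|e_i(Q_n)|$ along the ray towards $p$ are at most $nw_p(e_i)+o(n)$. So the supremum is non-increasing along each ray, and it has a maximum $c$ on $\Gamma$. After replacing $a$ by $a+c$, we have $q\le a$ everywhere, with equality for some $y$ and some $\xi\ne0$.

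For $y\in\Gamma$, consider the $\widetilde E$-vector spaces
\[
V_y=\{a_y\le0\}/\{a_y<0\},\qquad U_y=\{\text{classes of the $\xi$ with }q_y(\xi)<0\},\qquad S_y=V_y/U_y .
\]
Let $k\ge1$ be the maximum of $\dim S_y$, and let $Z\subset\Gamma$ be the set where it is attained. Since $|E^\times|=\R_{>0}$, it suffices to show that $Z=\Gamma$ and $k=m+1$.

The set $Z$ is closed. Indeed, lift a basis of $U_y$ to $W_E$. On the span of the lifts we have $q_y\le a_y-\eta$ for some $\eta>0$. So $q_{y'}<a_{y'}$ on the non-zero vectors of this span, for all $y'$ near $y$. By Gaussian elimination the reduction of the span in $V_{y'}$ has the same dimension, and hence $\dim U_{y'}\ge\dim U_y$.

Choosing an element of $E$ of absolute value $e^{-s}$ for each jump $s$ of $a_y$ identifies $V_y$ with $\gr_{a_y}\otimes_F\widetilde E$. Thus each $s_\nu$ extends to $V_y$, where it is still given by the slopes of $a(\xi)$ along $\nu$. Put
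\[
\delta(y,\nu)=\deg_{s_\nu}S_y .
\]
This function is $G$-invariant. By Lemma~\ref{lem:HN}, the system $(s_\nu)$ is semistable on $V_y$, so
\begin{equation}\label{eq:quot}
\sum_{\nu\in\T_y}\delta(y,\nu)\le0 .
\end{equation}

\begin{claim}\label{claim}
Let $y\in Z$. Then~\eqref{eq:quot} is an equality. For $\nu\in\T_y$ and all small $t>0$, the point $y'=y+t\nu$ lies in $Z$, and
\[
\delta(y',\nu)=\delta(y,\nu)=-\delta(y',-\nu).
\]
\end{claim}

To prove the claim, take for each $\nu$ an adapted basis $(e_i^\nu)$ of the edge or ray in direction $\nu$. Rescale it so that $a_{y+t\nu}(e_i^\nu)=ts_i^\nu$, and order it by increasing slopes $s_i^\nu$. Let $I_\nu$ be the set of indices $i$ for which the image of $e_i^\nu$ in $S_y$ is not in the span of the preceding ones. These $k$ vectors give a basis of $S_y$, and $\delta(y,\nu)=\sum_{i\in I_\nu}s_i^\nu$.

Let $u_1,\dots,u_k$ lift a basis of $S_y$. They are orthonormal at $y$. For $i\in I_\nu$, choose an $E^\circ$-linear combination $b_i^\nu$ of the $u_j$ with the same image in $S_y$ as $e_i^\nu$. The matrix of the $b_i^\nu$ lies in $\GL_k(E^\circ)$, and $q_y(b_i^\nu-e_i^\nu)<0$. By continuity, for small $t$,
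\begin{equation}\label{eq:close}
q_{y+t\nu}(b_i^\nu-e_i^\nu)<ts_i^\nu,\qquad\text{and hence}\qquad q_{y+t\nu}(b_i^\nu)\le ts_i^\nu .
\end{equation}
Theorem~\ref{thm:local} and~\eqref{eq:quot} now give
\begin{equation}\label{eq:chain}
0\le\sum_\nu\sum_{i\in I_\nu}q_{y+t\nu}(b_i^\nu)\le t\sum_\nu\delta(y,\nu)\le0 .
\end{equation}
This proves the first assertion.

Fix $\nu$. We show that $q_{y'}=a_{y'}$ on the span of the $e_i^\nu$ with $i\in I_\nu$. Suppose instead that $\xi=\sum_{i\in I_\nu}\lambda_ie_i^\nu$ satisfies $q_{y'}(\xi)<a_{y'}(\xi)$. This remains true if we discard the terms with $\log|\lambda_i|+ts_i^\nu<a_{y'}(\xi)$. Divide by the largest remaining coefficient. Then all $\lambda_i$ lie in $E^\circ$, some $\lambda_j$ equals $1$, and $a_{y'}(\xi)=ts_j^\nu$. By~\eqref{eq:close}, the vector $b=\sum\lambda_ib_i^\nu$ satisfies $q_{y'}(b)<ts_j^\nu$. Replacing $b_j^\nu$ by $b$ keeps the matrix in $\GL_k(E^\circ)$ and makes the middle inequality of~\eqref{eq:chain} strict. This is impossible.

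It follows that, after rescaling, these $k$ vectors have independent images in $S_{y'}$. So $y'\in Z$, and they give a basis of $S_{y'}$. The description of the degree of a quotient in Section~\ref{sec:filt} yields
\[
\delta(y',\nu)\le\delta(y,\nu),\qquad\delta(y',-\nu)\le-\delta(y,\nu).
\]
The two left hand sides add up to zero, by the first assertion applied at $y'$. So both inequalities are equalities, and the claim is proved.

By the claim $Z$ is open, so $Z=\Gamma$. The claim also shows that $\delta$ is a flow on $\Gamma$: it is constant along each oriented edge, changes sign with the orientation, and has sum zero at each vertex. Summing over the vertices, we find that the total flow along the rays is zero. The group $G$ permutes the rays transitively, so the flow along each ray is zero. But this flow is a sum of $k$ of the numbers $e_\infty w_i$. By~\eqref{eq:subsum}, $k=m+1$.
\end{proof}

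\begin{proof}[Proof of Theorem~\ref{thm:main}]
A family $a$ exists by Proposition~\ref{prop:exist}. Normalize it by $\max_ia_{y_0}(X_i)=0$. Then $c=0$ in Theorem~\ref{thm:compare}. So for $y\in\Gamma$ and $\xi\in W$, the sequence $\frac1n\log|\xi(Q_n)|_y$ tends to $a_y(\xi)$ along every non-principal ultrafilter, and hence in the usual sense. This also proves that $a$ is unique. For $y\notin\Gamma$, apply the result to $a\circ\tau$ on a larger skeleton containing $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
By equivariance, $a_{\tau(y)}(X_i)=g_i(\pi(y))$ for a function $g_i$ on $\HH(\PP^1)$. It is piecewise affine on the tree $\pi(\Gamma)$ and locally constant off that tree. Its slope near $\infty$ is $d_i=w_{p_0}(X_i)/e_\infty$. Put $\mu_i=\Delta g_i$, a measure with finite support and mass $d_i$.

By Theorem~\ref{thm:main}, $\frac1n\log|Q_{n,i}|$ tends pointwise to $g_i$. In particular $Q_{n,i}\ne0$ for large $n$. Slopes are bounded by the degree, so $\liminf\frac1n\deg Q_{n,i}\ge d_i$. With~\eqref{eq:ord} this gives $\frac1n\deg Q_{n,i}\to d_i$.

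Let $\varphi$ be a piecewise affine function on a finite subtree of $\HH(\PP^1)$ containing the support of $\mu_i$, extended to $\PP^{1,\an}$ by retraction. The slope formula and the symmetry of the Laplacian give
\[
\frac1n\int\varphi\,\delta_{Q_{n,i}}=\frac{\deg Q_{n,i}}n\,\varphi(\infty)+\int\frac1n\log|Q_{n,i}|\,\Delta\varphi .
\]
The last integral is a finite sum. So the right hand side tends to $d_i\varphi(\infty)+\int g_i\,\Delta\varphi=\int\varphi\,\mu_i$. Such functions $\varphi$ are dense among the continuous functions on $\PP^{1,\an}$.
\end{proof}

\section{Pad\'e approximants}\label{sec:pade}

We now take $m=1$ and type II. Let $H\subsetneq G$ be the stabilizer of $f$, and let $T=\pi(\Gamma)=\Gamma/G$. The set of $y\in\Gamma$ with $G_y\subset H$ is open. It is a union of vertices, open edges and open rays, and it contains the open ray towards $p_0$. Let $\Lambda$ be the union of the $H$-translates of the component which contains that ray. Every boundary point of $\Lambda$ is a vertex $y$ with $G_y\not\subset H$. Let $D$ consist of $\infty$ and of the points of $\PP^{1,\an}$ whose retraction to $T$ lies in $\pi(\Lambda)$.

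\begin{lemma}\label{lem:domain}
The sets $\sigma\Lambda$, for $\sigma\in G/H$, are pairwise disjoint. The set $D$ has finite non-empty boundary, and it is the largest connected open set containing $\infty$ to which $f$ extends meromorphically.
\end{lemma}

\begin{proof}
Two points near $y\in\Lambda$ which are conjugate under $G$ are conjugate under $G_y\subset H$. So $\Lambda/H\to T$ is locally injective. A locally injective map from a connected graph to a tree is injective. If $y$ and $\sigma y$ lie in $\Lambda$, it follows that $\sigma\in HG_y=H$. This proves the first assertion. Since $H\ne G$ and $\Gamma$ is connected, $\partial\Lambda$ is non-empty, and $\partial D=\pi(\partial\Lambda)$.

Thus $D$ is the quotient by $H$ of the open set $\tau^{-1}(\Lambda)\cup Hp_0$, and $f$ descends to $D$. Suppose that $f$ extends to a connected open set $D'\ni\infty$ which is not contained in $D$. Then $D'$ contains the arc from $\infty$ to a point of $\partial D$. Lift it to an arc from $p_0$ to a point $y\in\partial\Lambda$. On the component of $\pi^{-1}(D')$ containing this arc, $f$ agrees with the pull-back of its extension. This component is stable under $G_y$, so $G_y$ fixes $f$. This contradicts $G_y\not\subset H$.
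\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stahl}]
The Green function $g$ factors through the retraction to $T$. Put $\gamma=g\circ\pi$ on $\Gamma$. It is positive and harmonic on each $\sigma\Lambda$, zero elsewhere, and has slope $e_\infty$ on the rays. Let $\ell_\sigma\subset W$ be the line spanned by $\sigma(f)X_0-X_1$. For $\xi\ne0$, define
\[
a_y(\xi)=\begin{cases}-\gamma(y)&\text{if $y\in\sigma\Lambda$ and $\xi\in\ell_\sigma$ for some $\sigma$},\\ \phantom{-}\gamma(y)&\text{otherwise.}\end{cases}
\]
This is an equivariant linear family with slopes $w_p$ at infinity. It is harmonic at the points of $\sigma\Lambda$, by~\eqref{eq:plucker} and the harmonicity of $\gamma$.

At any other point $y$ we have $\gr_{a_y}=W$, and each $s_\nu$ has degree zero. Let $M_\sigma\ge0$ be the sum of the slopes of $\gamma$ in the directions at $y$ which enter $\sigma\Lambda$, and let $M=\sum_{\sigma\in G/H}M_\sigma$. The line $\ell_\sigma$ has total degree $M-2M_\sigma$, and any other line has total degree $M$. If $M_\sigma>0$, then $y\in\partial(\sigma\Lambda)$, so some $\rho\in G_y$ satisfies $\rho\sigma H\ne\sigma H$. Since $M_{\rho\sigma}=M_\sigma$, we get $M\ge2M_\sigma$. Hence $a$ is harmonic.

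By Theorem~\ref{thm:main}, there is a constant $c$ such that $\frac1n\log|Q_{n,0}|$ and $\frac1n\log|Q_{n,1}|$ tend to $c+g$, while $\frac1n\log|Q_{n,0}f-Q_{n,1}|$ tends to $c-g$ on $D\cap\HH(\PP^1)$. This gives the rate of approximation. The proof of Theorem~\ref{thm:zeros} identifies both limit measures with $\Delta g=\mu_D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hankel}]
Choose $\beta\in\K$ with $R=|\beta|$ large, and let $x$ be the boundary point of the disc $|z|\le R$. Put $\epsilon_n=|f-[n/n]|_x$. By Theorem~\ref{thm:stahl},
\begin{equation}\label{eq:eps}
\log\epsilon_n=-2n\log\bigl(R/\capa(f)\bigr)+o(n).
\end{equation}

Expand $[j/j]$ in a Laurent series on a thin annulus $R<|z|<R'$. The terms of negative degree form a rational function of degree at most $j$, whose Hankel matrix has rank at most $j$. So the matrix $(c_{i+l}\beta^{-i-l-1})_{0\le i,l<n}$ is entrywise within $\epsilon_j$ of a matrix of rank at most $j$. Its $(j+1)$-st largest elementary divisor therefore has absolute value at most $\epsilon_j$. Hence $|H_n|\le R^{n^2}\epsilon_0\cdots\epsilon_{n-1}$, and~\eqref{eq:eps} gives $\limsup|H_n|^{1/n^2}\le\capa(f)$.

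Call $n$ good if $\epsilon_n\ne\epsilon_{n-1}$. By~\eqref{eq:eps} there are infinitely many good indices, and consecutive ones have ratio tending to one. If $n$ is good, then $[n-1/n-1]=P'/Q'$ and $[n/n]=P/Q$ are consecutive convergents of the continued fraction of $f$, with $\deg Q=n$. We normalize them by $PQ'-P'Q=1$. Then
\[
|QQ'|_x^{-1}=|P/Q-P'/Q'|_x=\max(\epsilon_n,\epsilon_{n-1}).
\]
By the classical Christoffel--Darboux formula, $(c_{i+l})_{0\le i,l<n}$ is invertible, and its inverse is the matrix of coefficients of
\[
\frac{Q(s)Q'(t)-Q'(s)Q(t)}{s-t}\in\K[s,t].
\]
Gauss norms are multiplicative, so the $(i,l)$ entry of the inverse has absolute value at most $|QQ'|_xR^{-i-l-1}$.

Let $n'$ be the good index preceding $n$. By Jacobi's identity, $H_{n'}/H_n$ is the minor of the inverse on the indices $n'\le i,l<n$. Thus
\[
\log|H_n|-\log|H_{n'}|\ge(n^2-n'^2)\log R+(n-n')\log\max(\epsilon_n,\epsilon_{n-1}).
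\]
By~\eqref{eq:eps}, and since $n/n'\to1$, the right hand side is $(n^2-n'^2)(\log\capa(f)+o(1))$. Summing over the good indices gives $\liminf|H_n|^{1/n^2}\ge\capa(f)$ along them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amini} O.~Amini, \emph{Equidistribution of Weierstrass points on curves over non-Archimedean fields}, arXiv:1412.0926.

\bibitem{ABBR} O.~Amini, M.~Baker, E.~Brugall\'e and J.~Rabinoff, \emph{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci. 2 (2015).

\bibitem{AY} A.~I.~Aptekarev and M.~L.~Yattselev, \emph{Pad\'e approximants for functions with branch points -- strong asymptotics of Nuttall--Stahl polynomials}, Acta Math. 215 (2015).

\bibitem{BPR} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. 605 (2013).

\bibitem{BR} M.~Baker and R.~Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Amer. Math. Soc., 2010.

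\bibitem{Bert} F.~Bertrandias, \emph{Diam\`etre transfini dans un corps valu\'e. Application au prolongement analytique}, S\'em. Delange--Pisot--Poitou 5 (1963--64).

\bibitem{BC} E.~Bombieri and P.~B.~Cohen, \emph{Siegel's lemma, Pad\'e approximations and Jacobians}, with an appendix by U.~Zannier, Ann. Scuola Norm. Sup. Pisa 25 (1997).

\bibitem{BE} S.~Boucksom and D.~Eriksson, \emph{Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. 378 (2021).

\bibitem{DR} B.~Dwork and P.~Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. 259 (1980).

\bibitem{FW} G.~Faltings and G.~W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. 116 (1994).

\bibitem{GR} A.~A.~Gonchar and E.~A.~Rakhmanov, \emph{On the convergence of simultaneous Pad\'e approximants for systems of functions of Markov type}, Trudy Mat. Inst. Steklov 157 (1981).

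\bibitem{GS} M.~Gromov and R.~Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992).

\bibitem{KNPS} L.~Katzarkov, A.~Noll, P.~Pandit and C.~Simpson, \emph{Harmonic maps to buildings and singular perturbation theory}, Comm. Math. Phys. 336 (2015).

\bibitem{KPSC} A.~V.~Komlov, R.~V.~Palvelev, S.~P.~Suetin and E.~M.~Chirka, \emph{Hermite--Pad\'e approximants for meromorphic functions on a compact Riemann surface}, Russian Math. Surveys 72 (2017).

\bibitem{Mahler} K.~Mahler, \emph{On a theorem of Liouville in fields of positive characteristic}, Canad. J. Math. 1 (1949).

\bibitem{Merkert} O.~Merkert, \emph{Reduction and specialization of hyperelliptic continued fractions}, thesis, Scuola Normale Superiore, arXiv:1706.04801.

\bibitem{NS} E.~M.~Nikishin and V.~N.~Sorokin, \emph{Rational approximations and orthogonality}, Amer. Math. Soc., 1991.

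\bibitem{Nuttall} J.~Nuttall, \emph{Asymptotics of diagonal Hermite--Pad\'e polynomials}, J. Approx. Theory 42 (1984).

\bibitem{Osgood} C.~F.~Osgood, \emph{Sometimes effective Thue--Siegel--Roth--Schmidt--Nevanlinna bounds, or better}, J. Number Theory 21 (1985).

\bibitem{Stahl} H.~Stahl, \emph{The convergence of Pad\'e approximants to functions with branch points}, J. Approx. Theory 91 (1997).

\bibitem{Steinmetz} N.~Steinmetz, \emph{Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes}, J. Reine Angew. Math. 368 (1986).

\end{thebibliography}

\end{document}
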